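\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem*{problem}{Problem}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\AAA}{{\mathbb A}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\Spec}{\operatorname{Spec}}
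\newcommand{\dv}{\operatorname{div}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[Plt blow-ups of a smooth four-dimensional point]{Purely log terminal blow-ups of a smooth four-dimensional point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
It is proved that in characteristic zero the exceptional divisor of every purely log terminal blow-up of a smooth four-dimensional point is obtained by at most three weighted blow-ups, and that two do not suffice in general. Hence three weighted blow-ups compute every log canonical threshold on a smooth fourfold. This establishes Ishii's conjecture in dimension four for non-positive minimal log discrepancies.
\end{abstract}

\maketitle

\section*{\bf Introduction}

Let $(X\ni P)$ be a smooth point of dimension $n$ in characteristic zero. A birational morphism $f\colon Y\to X$, which is an isomorphism outside $P$, is a {\it purely log terminal (plt) blow-up} of $P$ if $E=f^{-1}(P)$ is a prime divisor, the pair $(Y,E)$ is plt and $-E$ is $f$-ample. Such divisors compute log canonical thresholds, so their structure determines how complicated the calculation of a threshold can be.

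For $n=2$ every such $E$ comes from one weighted blow-up. For thresholds this goes back to Varchenko (see \cite[Chapter 6]{KSC}, and \cite{Pr} for plt blow-ups). Kawakita \cite{Ka} extended it to minimal log discrepancies. For $n=3$ one weighted blow-up is not enough \cite[Exercise 6.45]{KSC}, and the non-toric plt blow-ups were studied by Kudryavtsev \cite{Ku}. Ishii conjectured the following bound \cite[Conjecture 1.4]{Is}, and proved it for $n=3$ under a generality assumption on the ideal.

\begin{problem}
Let $n\ge 3$ and let $\fa$ be an $\mathbb R$-ideal on $X$. Show that $\mld(P;X,\fa)$ is computed by a divisor obtained by at most $n-1$ weighted blow-ups.
\end{problem}

We solve this problem for $n=4$ when the minimal log discrepancy is $0$ or $-\infty$ (Theorem \ref{mainmld}). This is the range which governs log canonical thresholds (Corollary \ref{mainlct}). The result follows from the fact that every plt blow-up of a smooth four-dimensional point is obtained by at most three weighted blow-ups (Theorem \ref{main}). The bound is attained (Proposition \ref{sharp}). Positive minimal log discrepancies, positive characteristic and dimensions $n\ge5$ are not treated here.

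As in \cite{Ku}, \cite{Ka} and \cite{Is}, we compare $E$ with a toric blow-up and follow its center. The main difficulty is that a weighted blow-up need not increase the dimension of the center. We control such steps by the summation formula for multiplier ideals (Proposition \ref{gen}). This reduces the critical case to a calculation with a plane conic (Proposition \ref{key}). In that case the first blow-up gives the last coordinate the weight $1$, whatever its order along $E$ is.

\section{\bf Preliminary results and facts}

All fields have characteristic zero. A {\it regular germ} is a regular local ring $(\OO,\fm)$ essentially of finite type over a field. Its residue field is denoted by $\kappa(\OO)$. The log discrepancy of a divisorial valuation $v$ over $\OO$ is denoted by $A_\OO(v)$, and we put $A_\OO(\lambda v)=\lambda A_\OO(v)$. For any regular system of parameters $y_1,\dots,y_m$ we have
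\begin{equation}\label{sum}
v(y_1)+\dots+v(y_m)\le A_\OO(v).
\end{equation}
An {\it lc place} of a log canonical pair is a prime divisor of log discrepancy $0$. As in \cite{Is}, a divisor computes the minimal log discrepancy $-\infty$ if it has the prescribed center and negative log discrepancy.

\begin{definition}
A {\it weighted blow-up} of a regular germ is defined by a regular system of parameters and positive integral weights with greatest common divisor $1$. A prime divisor $E$ centered at $\fm$ is {\it obtained by $l$ weighted blow-ups} if there are regular germs $\OO=\OO_0\subset\dots\subset\OO_{l-1}$ such that $\OO_i$ is the local ring of the center of $E$ on a weighted blow-up of $\OO_{i-1}$, and $E$ is the exceptional divisor of a weighted blow-up of $\OO_{l-1}$.
\end{definition}

In \cite{Is} one may also extend the residue field before choosing parameters. We do not need this freedom.

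\begin{definition}
The divisor $E$ is a {\it unique lc place} if it is the only lc place of a log canonical pair $(\OO,\fa^c)$, where $\fa$ is an $\fm$-primary ideal and $c\in\QQ_{>0}$.
\end{definition}

\begin{lemma}\label{tie}
Let $\dim\OO\ge2$.

$1)$ The exceptional divisor of a plt blow-up of the closed point is a unique lc place.

$2)$ If the minimal log discrepancy of an $\mathbb R$-ideal $\fa=\prod\fa_i^{c_i}$ at $\fm$ is $0$ or $-\infty$, then it is computed by a unique lc place.
\end{lemma}
\begin{proof}
For 1) take the ideal $f_*\OO_Y(-lE)$ with $l$ sufficiently divisible.

Statement 2) is the standard tie breaking. Replacing $\fa_i$ by $\fa_i+\fm^l$ with $l\gg0$, we may assume that all $\fa_i$ are $\fm$-primary. Let $c\le1$ be the log canonical threshold of $\fa$. Every lc place of $\fa^c$ computes the minimal log discrepancy. Take a projective log resolution which is an isomorphism outside $\fm$. Choose on it a relatively very ample exceptional divisor $-\sum f_iF_i$ such that the numbers $f_i/\ord_{F_i}\fa$ are distinct, and let $\fb$ be its direct image. For small $\delta>0$ the threshold $\delta'$ of $\fb$ with respect to $\fa^{c-\delta}$ is attained at exactly one $F_i$, which is an lc place of $\fa^c$. Finally we perturb the exponents of $\fa^{c-\delta}\fb^{\delta'}$ to rational numbers, keeping the log discrepancy of $F_i$ equal to $0$.
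\end{proof}

\begin{remark}\label{model}
Both definitions depend only on $\widehat\OO$. Indeed, the $\fm$-primary ideals, the divisors centered at $\fm$ and their log discrepancies do so. A weighted blow-up does not change when the parameters are changed by elements of a high power of $\fm$, and the completed local rings along its exceptional divisor depend only on $\widehat\OO$. So, after choosing parameters $x_1,\dots,x_n$ and a coefficient field $k$, we may assume that $\OO$ is the local ring of $\AAA^n_k$ at the origin.

If $E$ is a unique lc place, then a product $g\in k[x_1,\dots,x_n]$ of many general elements of $\fa$ gives a $\QQ$-divisor $D=c\cdot\dv g$, with a new constant $c$, such that near the origin $(\AAA^n,D)$ is log canonical and $E$ is its only lc place.
\end{remark}

Let $K$ be a function field of transcendence degree $n$ over $k$, and let $v$ be a divisorial valuation of $K/k$ with divisor $E$. Put
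$$
\gr K=\bigoplus_{d\in\ZZ}\{v\ge d\}/\{v>d\},
$$
and denote by $\bar f$ the initial form of $f\in K^*$. The completion $\widehat K$ has the same graded ring. A {\it graded subfield} of $\gr K$ is a graded subring $H$ whose non-zero homogeneous elements are invertible in $H$. By $H\gen{h_1,\dots,h_r}$ we denote the graded subfield generated by $H$ and homogeneous elements $h_i$. By $H^\alg$ we denote the one generated by all homogeneous elements algebraic over $H$. Degrees and transcendence degrees are those of the fraction fields. Elements of $\widehat K$ are linearly independent over a subfield $K_0$ if their initial forms are linearly independent over $\gr K_0$.

Let $\OO$ be a regular germ, essentially of finite type over $k$, with fraction field $K$ and dominated by $v$. The {\it adapted blow-up} for parameters $y_1,\dots,y_m$ is the weighted blow-up with weights proportional to $v(y_1),\dots,v(y_m)$.

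\begin{lemma}[cf. {\cite[Lemma 5.1]{Is}}]\label{adapted}
Put $H=\kappa(\OO)\gen{\bar y_1,\dots,\bar y_m}$, and let $\OO'$ be the local ring of the center of $v$ on the adapted blow-up.

$1)$ The ring $\OO'$ is regular of dimension $n+1-\trdeg_kH$. The exceptional divisor is given by a parameter $t$ with $\kappa(\OO')\gen{\bar t}=H$. If $\dim\OO'=1$, then this divisor is $E$.

$2)$ Let $\dim\OO'=2$. Then $\OO'$ has parameters $t,y$ with $\bar y\notin H$. The divisor $E$ is obtained from $\OO'$ by one weighted blow-up if $H^\alg=H$, and by at most two if $[H^\alg:H]\le3$.
\end{lemma}
\begin{proof}
Choose a basis $t,s_1,\dots,s_{m-1}$ of the Laurent monomials in the $y_i$ with $v(t)>0$ and $v(s_i)=0$. The center of $v$ lies in the chart $\Spec\OO[t,s_i^{\pm1}]$. The divisor $t=0$ in this chart is the torus $\Spec\kappa(\OO)[s_i^{\pm1}]$, and the residue field of the center is $\kappa(\OO)(\bar s_1,\dots,\bar s_{m-1})$. This proves 1).

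For 2), use \eqref{sum} to choose parameters $t,y$ with $v(y)$ maximal. If $\bar y\in H$, then $v(y-ut^l)>v(y)$ for some unit $u$ and some $l\ge1$. Hence $\bar y\notin H$. Apply 1) to $t,y$. If $\bar y$ is transcendental over $H$, we get $E$. Otherwise $[H^\alg:H]\le 3$ gives $H\gen{\bar y}=H^\alg$, and the next step gives $E$.
\end{proof}

We use two results on multiplier ideals. They hold over any field of characteristic zero by base change.

\begin{theorem}\label{mult}
Let $Z$ be an affine space and let $\Theta$ be an effective $\QQ$-divisor on $Z$.

$1)$ {\rm\cite[Theorem 9.4.17]{La}} Let $\pi\colon Z'\to Z$ be a log resolution of $\Theta$ and of an ideal $\fb$, with $\fb\OO_{Z'}=\OO_{Z'}(-B)$. Then for $\gamma\ge0$
$$
H^1\big(Z',K_{Z'/Z}-\lfloor\pi^*\Theta+\gamma B\rfloor\big)=0.
$$

$2)$ {\rm\cite[Corollary 2]{JM}, see also \cite{Ta}} For non-zero ideals $\fb_1,\dots,\fb_r$ we have
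$$
\JJ\big(\Theta;(\fb_1+\dots+\fb_r)^\gamma\big)=\sum_{\gamma_i\ge0,\ \sum\gamma_i=\gamma}\JJ\big(\Theta;\fb_1^{\gamma_1}\cdots\fb_r^{\gamma_r}\big).
$$
\end{theorem}

\section{\bf Algebraic initial forms}

\begin{proposition}\label{gen}
Let $Z$ be an affine space over a field $k_0$, let $E$ be a prime divisor over $Z$, and put $v=\ord_E$. Let $u_1,\dots,u_r$ be polynomials with $d_i=v(u_i)>0$ whose initial forms are algebraically independent over $k_0$. Put $U_i=\dv u_i$ and $H=k_0\gen{\bar u_1,\dots,\bar u_r}$. Let $\Theta$ be an effective $\QQ$-divisor and let $b_i\in\ZZ_{\ge0}$. Assume that near the center of $E$ the pair $(Z,\Theta-\sum b_iU_i)$ is log canonical and has finitely many lc places, one of which is $E$.

Then $H^\alg$ lies in the $H$-linear span of the initial forms of the polynomials $f$ with
$$
v(f)<\sum(b_i+1)d_i.
$$
\end{proposition}
\begin{proof}
Put $d=\prod d_i$, $b=\sum b_id_i$ and $\fb=(u_1^{d/d_1},\dots,u_r^{d/d_r})$. Let $\pi\colon Z'\to Z$ be a log resolution of $\Theta$, $\fb$ and the $U_i$ on which $E$ appears. Write $\fb\OO_{Z'}=\OO_{Z'}(-dB)$ and
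$$
K_{Z'}+E+\Gamma=\pi^*\Big(K_Z+\Theta-\sum b_iU_i\Big).
$$
Thus $B=\min_i\pi^*U_i/d_i$, and $E$ has coefficient $1$ in $B$. Every component of $\Gamma$ meeting $E$ has coefficient less than $1$, since otherwise there would be infinitely many lc places.

Let $h\in H^\alg$ be homogeneous. After multiplying $h$ by an element of $H$, we may assume that it is integral over $k_0[\bar u_1,\dots,\bar u_r]$ and has degree $\gamma>0$. Put $h_1=h\prod\bar u_i^{b_i}$ and
$$
M=K_{Z'/Z}-\lfloor\pi^*\Theta+\gamma B\rfloor=\Big\lceil-E-\Gamma-\sum b_i\pi^*U_i-\gamma B\Big\rceil.
$$
The coefficient of $E$ in $M+E$ is $-(\gamma+b)$. So $h_1$, which has degree $\gamma+b$, is a rational section of $\OO_{Z'}(M+E)|_E$.

We check that this section is regular. Let $W\subset E$ be a prime divisor and let $t$ be a local equation of $E$ at its generic point. For $h'$ homogeneous of degree $l$ put $o(h')=\ord_W(h'/\bar t^{\,l})$. At most one other component of the normal crossing divisor contains $W$. The subscript $W$ will denote the coefficient along this component, and $0$ if there is none. Then $o(\bar u_i)=(\pi^*U_i)_W\ge d_iB_W$, and a homogeneous equation of integral dependence gives $o(h)\ge\gamma B_W$. Hence
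$$
o(h_1)\ge\gamma B_W+\sum b_i(\pi^*U_i)_W,\qquad o(h_1)+M_W\ge\lceil-\Gamma_W\rceil\ge0.
$$

By Theorem \ref{mult} 1) there is $f\in H^0(Z',M+E)$ with $\bar f=h_1$. Since $v(\Theta)=A_Z(v)+b>0$, we have $f\in\JJ((1-\delta)\Theta;\fb^{\gamma/d})$ for small $\delta>0$. By Theorem \ref{mult} 2), $f$ is a finite sum of elements
$$
f_\lambda\in\JJ\Big((1-\delta)\Theta+\sum\lambda_iU_i\Big),\qquad\lambda_i\ge0,\quad\sum\lambda_id_i=\gamma.
$$
We have $v(f_\lambda)>\gamma+b-\delta v(\Theta)$, so $v(f_\lambda)\ge\gamma+b$. Therefore $h_1$ is the sum of the initial forms of those $f_\lambda$ for which equality holds. Each of them is $f'_\lambda\prod u_i^{\lfloor\lambda_i\rfloor}$ for a polynomial $f'_\lambda$, and
$$
v(f'_\lambda)=b+\sum\{\lambda_i\}d_i<b+\sum d_i.\qedhere
$$
\end{proof}

\section{\bf The first three coordinates}\label{three}

In this section and the next one, $E$ is a unique lc place over a regular germ of dimension $n\in\{2,3,4\}$, and $v=\ord_E$. Using \eqref{sum}, choose parameters $x_1,\dots,x_n$ with $\sum v(x_i)$ maximal. Put $w_i=v(x_i)$ and assume that $w_1\le\dots\le w_n$. By maximality, no $\bar x_i$ is a polynomial in the others.

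We pass to the model $(\AAA^n_k,D=c\cdot\dv g)$ of Remark \ref{model}. Put $K=k(x_1,\dots,x_n)$ and write $A$ for log discrepancies over $\AAA^n$. Put
$$
H_0=k\gen{\bar x_1,\bar x_2},\qquad L=H_0^\alg.
$$

\begin{lemma}\label{count}
Let the forms $\bar x_i$, $i\in I$, be algebraically independent, and let $H$ be the graded subfield they generate over $k$. Then $[H^\alg:H]$ is at most the number of monomials in the variables $x_j$, $j\notin I$, of weight less than $\sum_{i\in I}w_i$.
\end{lemma}
\begin{proof}
Apply Proposition \ref{gen} with $\Theta=D$ and $b_i=0$. Regard a polynomial $f$ with $v(f)<\sum_{i\in I}w_i$ as a polynomial in the $x_j$, $j\notin I$. Its terms of weight at least $\sum_{i\in I}w_i$ in these variables do not affect $\bar f$, so they may be omitted.
\end{proof}

\begin{proposition}\label{first}
$1)$ The forms $\bar x_1,\bar x_i$ are algebraically independent for every $i\ge2$.

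$2)$ If $n\ge3$ and $\bar x_3\in L$, then $L=H_0\gen{\bar x_3}$.

$3)$ If $n=4$ and $\bar x_3\notin L$, then $[H_0\gen{\bar x_3}^\alg:H_0\gen{\bar x_3}]\le3$.
\end{proposition}
\begin{proof}
Lemma \ref{count} for $I=\{1\}$ gives $k\gen{\bar x_1}^\alg=k\gen{\bar x_1}$, and 1) follows. For $I=\{1,2,3\}$ the only possible monomials are $1,x_4,x_4^2$, and 3) follows.

We turn to 2). If $n=3$, the monomials containing $x_4$ are to be omitted below. For $I=\{1,2\}$ the only possible monomials are $1,x_3,x_4$. So $[L:H_0]\le3$, and we are done if $\bar x_3\notin H_0$.

Otherwise $\bar x_3=P(\bar x_1,\bar x_2)/Q(\bar x_1,\bar x_2)$, where $P,Q$ are coprime weighted homogeneous polynomials and $Q$ is not constant. The irreducible relation between $\bar x_1,\bar x_2,\bar x_3$ is $Qx_3-P$. We must show that $L=H_0$. In each of the two cases below we find $I$ such that $[H_0:H]=l$ and $[L:H]<2l$, where $H$ is as in Lemma \ref{count}.

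{\it Case} A: $x_1$ divides $Q$. Then $P$ contains a monomial $x_2^l$, and $lw_2\ge w_1+w_3$. Hence $l\ge2$, and the relation has degree $l$ in $x_2$. Take $I=\{1,3\}$. The only possible monomials are $1,x_2,\dots,x_2^{l-1},x_4$, and $l+1<2l$.

{\it Case} B: $x_1$ does not divide $Q$. Then $Q$ is monic in $x_2$ up to a constant. Subtracting from $x_3$ a polynomial in $x_1,x_2$ of weight $w_3$, we may assume that $\deg_{x_2}P<\deg_{x_2}Q$. Every monomial $x_1^ix_2^j$ of $P$ then satisfies $iw_1\ge w_2+w_3$. So the degree $l$ of the relation in $x_1$ satisfies $lw_1\ge w_2+w_3$. In particular, $\bar x_2$ and $\bar x_3$ are algebraically independent. Take $I=\{2,3\}$. The only possible monomials are $x_1^i$ with $i<l$ and $x_1^ix_4$ with $i<l-1$. There are $2l-1$ of them.
\end{proof}

\section{\bf The fourth coordinate}\label{four}

Let $n=4$. We first lift $L$ to $\widehat K$. Choose a basis $s,t_0$ of the Laurent monomials in $x_1,x_2$ with $v(s)=0<v(t_0)$. Let $e$ be the least positive degree occurring in $L$. By Hensel's lemma, the degree zero part of $L$ lifts to a finite extension $\kappa\subset\widehat K$ of $k(s)$, and there is $\tau\in\widehat K$ such that
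$$
v(\tau)=e,\qquad\tau^{v(t_0)/e}\in\kappa^*t_0,\qquad L=\kappa[\bar\tau^{\pm1}].
$$
Put $Z=\Spec\kappa[\tau,x_3,x_4]$. Its function field is a finite extension of $K$ inside $\widehat K$, and $v$ is centered at the origin of $Z$. Up to a factor from $\kappa^*$ we have
\begin{equation}\label{form}
dx_1\wedge dx_2=\tau^{(w_1+w_2)/e}\,ds\wedge\frac{d\tau}{\tau}.
\end{equation}
So the crepant pull-back of $(\AAA^4,D)$ to $Z$ is
\begin{equation}\label{pull}
\Big(Z,\ c\cdot\dv g-\Big(\frac{w_1+w_2}{e}-1\Big)\dv\tau\Big).
\end{equation}
Near the origin this pair is log canonical, and its lc places are among the finitely many extensions of $v|_K$.

For $i=3,4$ let $\alpha_i$ be the maximum of $v(x_i-\varphi)$ over $\varphi\in\kappa[\tau]$. It is finite by \eqref{sum}, and it is attained exactly when the initial form of $x_i-\varphi$ is not in $L$. If $\alpha_4<\alpha_3$, we replace $x_3$ by $x_3+x_4$. This preserves the numbers $w_i$ and replaces $\alpha_3$ by $\alpha_4$. So we always assume that
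\begin{equation}\label{norm}
\alpha_3\le\alpha_4.
\end{equation}

{\it For the rest of the section suppose that $\bar x_3\in L$.} Put $w=w_3$. Choose
$$
\xi=x_3-\varphi_3,\qquad\zeta=x_4-\varphi_4-\varphi'\xi,\qquad\varphi_3,\varphi_4,\varphi'\in\kappa[\tau],
$$
so that first $a=v(\xi)$ and then $a'=v(\zeta)$ are maximal. Then $\tau,\xi,\zeta$ are coordinates on $Z$, and
$$
w<a\le a',\qquad\bar\xi\notin L,\qquad\bar\zeta\notin L+L\bar\xi.
$$
In particular, $\bar\xi$ is transcendental over $L$. Let $F\subset\widehat K$ be the closure of $\kappa(\tau,\xi)$, and put $N=\gr F=L\gen{\bar\xi}$.

\begin{lemma}\label{conic}
The graded field $N^\alg$ lies in the $N$-linear span of the initial forms of the polynomials $f\in\kappa[\tau][\xi,\zeta]$ which have degree at most $2$ in $\xi,\zeta$ and satisfy $v(f)<2w+a$. In particular, $[N^\alg:N]\le3$.
\end{lemma}
\begin{proof}
Apply Proposition \ref{gen} to the pair \eqref{pull} with $u_1=\tau$ and $u_2=\xi$. The bound is $w_1+w_2+a\le2w+a<3a$, so the terms of degree at least $3$ may be omitted. The resulting polynomials lie in $F+F\zeta+F\zeta^2$.
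\end{proof}

\begin{lemma}\label{ineq}
Suppose that $N^\alg\ne N$. Let $\eta=\zeta-\Phi$ with $\Phi\in F$, and assume that $\bar\eta\notin N$ and $R=v(\eta)>0$. Write $g=\sum g_i\eta^i$ with $g_i\in F$. Put $\omega_R(g)=\min_i(v(g_i)+iR)$, and let $j$ be the largest index at which the minimum is attained. Then $j>0$ and
$$
2\,\omega_R(g)\le j\,(2w+a+R).
$$
\end{lemma}
\begin{proof}
Changing $\Phi$ by an element of value greater than $R$, we may assume that $\Phi\in\kappa(\tau,\xi)$. The formula for $\omega_R$ defines the valuation which is monomial in $\tau,\xi,\eta$ with weights $e,a,R$. Its center on $\AAA^4$ is the origin.

If $\bar\eta$ were transcendental over $N$, then $\gr K=N\gen{\bar\eta}$ and $N^\alg=N$. So $\bar\eta$ has a minimal polynomial over $N$, of degree at least $2$. Let $\mu$ be its multiplicity in the $\omega_R$-initial form of $g$. Then $j\ge2\mu$.

Let $\OO$ be the local ring of the center of $v$ on the adapted blow-up of $\kappa[\tau,\xi,\eta]$ at the origin. It has dimension $2$. Let $t$ be the equation of the exceptional divisor. Since $\bar\tau,\bar\xi$ are algebraically independent over $\kappa$, every non-zero element of $\kappa(\tau,\xi)$ is a power of $t$ times a unit of $\OO$. Hence $g=t^lg'$, where $lv(t)=\omega_R(g)$ and $g'\in\OO$ has order $\mu$ on the curve $t=0$. By \eqref{form},
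$$
A(\omega_R)=w_1+w_2+a+R,\qquad A(v)-A(\omega_R)=A_\OO(v)-v(t)>0.
$$
Inversion of adjunction \cite[Theorem 5.50]{KM} gives $v(g')\le\mu(A_\OO(v)-v(t))$. Since $c\,v(g)=A(v)$ and $c\,\omega_R(g)\le A(\omega_R)$, we get
$$
A(v)-A(\omega_R)\le c\,v(g')\le c\mu\big(A(v)-A(\omega_R)\big).
$$
Thus $cj\ge2c\mu\ge2$, and $2\omega_R(g)\le cj\,\omega_R(g)\le jA(\omega_R)$.
\end{proof}

The first weighted blow-up will allow us to correct $x_4$ by elements of
$$
\Lambda=\tau\cdot\kappa[[\tau]]\big[\xi/\tau^{w/e}\big]\subset F.
$$
Note that $x_4-\zeta\in\Lambda$. The next proposition shows that such corrections are enough.

\begin{proposition}\label{key}
If $N^\alg\ne N$, then there is $\Psi\in\Lambda$ such that $v(\zeta-\Psi)\ge a$ and the initial form of $\zeta-\Psi$ is not in $N$.
\end{proposition}
\begin{proof}
If $\bar\zeta\notin N$, take $\Psi=0$. Suppose that $\bar\zeta\in N$.

{\it First step.} The irreducible relation $Q(\xi,\zeta)$ between $\bar\xi$ and $\bar\zeta$ over $L$ has degree $1$ in $\zeta$ and total degree at least $2$. Take $f$ as in Lemma \ref{conic} with $\bar f\notin N$. Let $\omega$ be the valuation which is monomial in $\tau,\xi,\zeta$ with weights $e,a,a'$. The initial form $\ini_\omega f\in L[\xi,\zeta]$ vanishes at $(\bar\xi,\bar\zeta)$, since otherwise $\bar f\in N$. So it equals $Q$ up to a constant. In particular, $2a\le\omega(f)<2w+a$, that is,
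\begin{equation}\label{small}
a<2w.
\end{equation}

Since $\gr K\ne N$, we have $\zeta\notin F$. As $F$ is complete, there is $\Phi\in F$ such that $\eta=\zeta-\Phi$ satisfies $\bar\eta\notin N$. For any such $\Phi$ we have $R=v(\eta)>a'=v(\Phi)$. In the notation of Lemma \ref{ineq} put $h=\omega_R(g)/j$. Then
\begin{equation}\label{upper}
2h\le2w+a+R.
\end{equation}
We have $\omega(g)=\min_i(v(g_i)+ia')$. Since $a'<R$, this minimum is not attained at any $i<j$. Therefore $Q^j$ divides $\ini_\omega g$, and
$$
h\ge\omega(g)/j+R-a'.
$$
The coefficients of $g\in\kappa[\tau][\xi,\zeta]$ have non-negative values. If $Q$ contains the monomial $\xi\zeta$, then $\ini_\omega g$ contains a monomial divisible by $(\xi\zeta)^j$. Hence $h\ge a+R$, which contradicts \eqref{upper}. So the coefficient of $\zeta$ in $Q$ is constant, and $Q$ contains $\xi^2$. Then $\omega(g)\ge2ja$, and
\begin{equation}\label{lower}
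h\ge2a+R-a'.
\end{equation}

{\it Second step.} We make a particular choice of $\Phi$. After dividing $f$ by its coefficient of $\zeta$, we have
$$
f=\zeta-p(\xi)-p_1\xi\zeta-p_2\zeta^2
$$
with coefficients in $\kappa(\tau)$. Here $p$ is quadratic, all its terms have value at least $a'$, and its term of degree $2$ has value exactly $a'$. Moreover, $v(p_1)+a>0$ and $v(p_2)+a'>0$. Put
$$
\varepsilon=\min\Big\{a-w,\ v(p_1)+a,\ \frac{v(p_2)+a'}2\Big\}>0,
$$
$$
b=a-\varepsilon,\qquad b'=a'-2\varepsilon,\qquad\lambda=b-w.
$$
By \eqref{small} we have $0\le\lambda<w$ and $b'>0$. Let $\nu$ be the valuation which is monomial in $\tau,\xi,\zeta$ with weights $e,b,b'$. Then $\nu(f)=b'$. The conic $C=\ini_\nu f\in L[\xi,\zeta]$ contains the monomials $\zeta$ and $\xi^2$, and does not contain $1$ or $\xi$. So it is irreducible, and it is smooth at the origin. If $\lambda>0$, then $\varepsilon<a-w$, and $C$ also contains $\xi\zeta$ or $\zeta^2$.

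Consider the series $\Phi=\sum_{i\ge0}\Phi_i\xi^i$, $\Phi_i\in\kappa((\tau))$, which converge in $F$ and satisfy
\begin{equation}\label{coef}
v(\Phi_i)+ia\ge a',\qquad v(\Phi_i)+ib\ge b'\qquad\text{for all }i.
\end{equation}
They form a complete set. The map $\Phi\mapsto p+p_1\xi\Phi+p_2\Phi^2$ preserves this set and is a contraction for $v$. From now on $\Phi$ is its fixed point. Then
$$
f=(\zeta-\Phi)(1-p_1\xi-p_2\zeta-p_2\Phi).
$$
So $\eta=\zeta-\Phi$ satisfies $\bar\eta=\bar f\notin N$, and the first step applies to it.

Put $\rho=(R-b')/\varepsilon>2$ and $h_0=h-\rho\varepsilon$. Substituting $a=w+\lambda+\varepsilon$ and $R=b'+\rho\varepsilon$ in \eqref{upper} and \eqref{lower}, we obtain
\begin{equation}\label{star}
2h_0<3w+\lambda+b',\qquad h_0\ge2w+2\lambda.
\end{equation}
In particular,
\begin{equation}\label{big}
b'>w+3\lambda\ge b.
\end{equation}

{\it Third step.} Let $\Psi$ be the sum of the finitely many terms of $\Phi$ of value at most $R$. Then $\zeta-\Psi$ has the initial form $\bar\eta$, and it remains to prove that $\Psi\in\Lambda$.

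Suppose not. Then for some $i$ we have $v(\Phi_i)+ia\le R$ and $v(\Phi_i)+iw\le0$. By \eqref{coef}, these inequalities give $i\le\rho$ and $b'\le i\lambda$. Together with \eqref{big} this yields
\begin{equation}\label{bad}
\lambda>0,\qquad\rho\ge4,\qquad b'\le\rho\lambda.
\end{equation}

Put $G=\ini_\nu g\in L[\xi,\zeta]$. Let $\phi\in\xi^2L[[\xi]]$ be the part of $\Phi$ of $\nu$-weight $b'$. Then $\zeta=\phi(\xi)$ is the branch of $C$ at the origin. Expand $g$ as a series in $\xi,\eta$ over $\kappa((\tau))$. By \eqref{coef}, all its terms have $\nu$-weight at least $\nu(g)$, where $\eta$ has weight $b'$. The terms of weight $\nu(g)$ give $G(\xi,\eta+\phi)$.

The $\omega_R$-weight of the term with $\xi^i\eta^l$ exceeds its $\nu$-weight by $\varepsilon(i+\rho l)$. Since $\omega_R(g)$ is attained by a term with $l=j$, we have $\omega_R(g)\ge\nu(g)+\varepsilon\rho j$. It follows that $h_0\ge\nu(g)/j$, and that every monomial $\xi^i\eta^l$ of $G(\xi,\eta+\phi)$ satisfies $i+\rho l\ge\rho j$.

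Write $G=C^lG'$ over the fraction field of $L$, where $C$ does not divide $G'$. The coefficient of $\eta^l$ in $G(\xi,\eta+\phi)$ is a unit times $G'(\xi,\phi)$. So $G'(\xi,\phi)$ has order at least $\rho(j-l)$, and B\'ezout's theorem gives
$$
2\deg G'\ge\rho(j-l).
$$
For a polynomial in $\xi,\zeta$ let $\delta$ denote the maximum of $ib+i'b'$ over its monomials $\xi^i\zeta^{i'}$. This function is additive on products. By \eqref{big} and \eqref{bad} we have $\delta(C)\ge b+b'$ and $\delta(G')\ge b\deg G'$. Also $\nu(g)\ge\delta(G)$, because the coefficients of $g$ lie in $\kappa[\tau]$. Hence
$$
2h_0\ge\min\{2(b+b'),\ \rho b\}.
$$
But \eqref{big} gives $2(b+b')>3w+\lambda+b'$, while \eqref{bad} and $\lambda<w$ give
$$
\rho b=\rho w+\rho\lambda\ge4w+b'>3w+\lambda+b'.
$$
This contradicts \eqref{star}.
\end{proof}

\section{\bf A blow-up requiring three steps}

\begin{example}\label{ex}
Put $q=x_1x_3-x_2^2$, and embed $X=\CC^4$ in $\CC^6$ by the equations
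$$
u=q,\qquad u'=u^2+x_4^3+x_1^5+x_3^5.
$$
Give $x_1,x_2,x_3,x_4,u,u'$ the weights $6,6,6,10,15,31$. The initial forms of the two equations form a regular sequence. So the induced filtration on $\OO_{X,0}$ has the graded ring
$$
S=\CC[x_1,\dots,x_4,u,u']/(q,\ u^2+x_4^3+x_1^5+x_3^5).
$$
The variety $\Spec S$ is the quotient of $\{u^2+x_4^3+r^{10}+s^{10}=0\}\times\CC$ by the involution $(r,s)\mapsto(-r,-s)$, which is free in codimension one. It is irreducible, and it is klt since $\frac12+\frac13+\frac1{10}+\frac1{10}>1$. Therefore the filtration is given by a divisorial valuation $v=\ord_E$, and $E$ is the exceptional divisor of a plt blow-up \cite[Theorem 4.1]{XZ}. By adjunction, $A(v)=74-12-30=32$.
\end{example}

\begin{proposition}\label{sharp}
The divisor $E$ of Example $\ref{ex}$ is not obtained by one or two weighted blow-ups.
\end{proposition}
\begin{proof}
Any parameters $y_1,\dots,y_4$ at the origin have the values $(6,6,6,6)$ or $(6,6,6,10)$, up to order. Their sum is less than $32$, so one weighted blow-up is not enough.

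Take a weighted blow-up with weights $p_i$ such that the local ring $\OO_1$ of the center of $v$ is regular. Let $I$ be the set of indices minimizing $v(y_i)/p_i$. The center lies in the torus orbit where exactly the homogeneous coordinates with indices in $I$ are non-zero. The blow-up is smooth along this orbit only if $\gcd(p_i:i\in I)=1$. This leaves the two cases below. Suppose that $v$ is monomial on $\OO_1$, with weights $c_i$. Then $\sum c_i=A_{\OO_1}(v)$ and $\gcd(c_i)=1$.

{\it Case} A: the blow-up is the ordinary one. Then $\OO_1$ has the parameters $x_1$, $q/x_1^2$, $x_4/x_1$ of values $6,3,4$, and $A_{\OO_1}(v)=14$. So the weights $c_i$ are $3,4,7$, and the part of degree $6$ of $\gr\OO_1$ is one-dimensional over $\kappa(\OO_1)=\CC(\bar x_2/\bar x_1)$. But this part contains $\bar x_1$ and $\bar u^2/\bar x_1^4$, whose ratio is transcendental over $\kappa(\OO_1)$.

{\it Case} B: the values are $(6,6,6,10)$, $p_4=5$ and $\max\{p_1,p_2,p_3\}=3$. The equation $t$ of the exceptional divisor has value $2$. So $A_{\OO_1}(v)$ is even, and at least two of the $c_i$ are odd. The ring $\OO_1$ is contained in the ring obtained for the weights $(3,3,3,5)$, which has the parameters $t$, $q/t^6$ of values $2,3$. So no element of $\OO_1$ has value $1$, one of the $c_i$ equals $2$, and $\dim\OO_1\ge3$.

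This happens only if exactly two of $p_1,p_2,p_3$, say $p_2$ and $p_3$, are less than $3$. Then $\OO_1$ has the three parameters $t$, $y_2/t^{p_2}$, $y_3/t^{p_3}$. Their values are $2$ or $4$, and their initial forms are linearly independent over $\kappa(\OO_1)$. Hence no element has value $3$, and both odd weights are at least $5$. So the part of $\gr\OO_1$ of degree at most $4$ is spanned by powers of $\bar t$. But the initial form of $y_2/t^{p_2}$ is transcendental over $\kappa(\OO_1)\gen{\bar t}$.

Both cases are contradictory.
\end{proof}

\begin{remark}
This argument is not affected by an algebraic extension of $\kappa(\OO_1)$. So Proposition \ref{sharp} also holds for the definition used in \cite{Is}.
\end{remark}

\section{\bf Main theorems}

\begin{theorem}\label{main}
A unique lc place over a regular germ of dimension $n\in\{2,3,4\}$ is obtained by at most $n-1$ weighted blow-ups. In particular, the exceptional divisor of every plt blow-up of a smooth four-dimensional point is obtained by at most three weighted blow-ups.
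\end{theorem}
\begin{proof}
We use the notation of Section \ref{three}. For $n\le3$, Proposition \ref{first} shows that $k\gen{\bar x_1,\dots,\bar x_n}$ either has transcendence degree $n$ or equals $L$. So the statement follows from Lemma \ref{adapted}. Let $n=4$, and normalize the coordinates as in \eqref{norm}.

{\it Case} I: $\bar x_3\notin L$. Take the adapted blow-up for $x_1,\dots,x_4$, and put $H=k\gen{\bar x_1,\dots,\bar x_4}$. If $\trdeg_kH=4$, this blow-up gives $E$. Otherwise $\trdeg_kH=3$, and $[H^\alg:H]\le3$ by Proposition \ref{first} 3). By Lemma \ref{adapted} 2), two more weighted blow-ups suffice.

{\it Case} II: $\bar x_3\in L$. We use the notation of Section \ref{four}. By Proposition \ref{first} 2) we have $L=k\gen{\bar x_1,\bar x_2,\bar x_3}$. In particular, $e=\gcd(w_1,w_2,w_3)$.

Put $K'=k(x_1,x_2,x_3)$. Let $\OO'$ be the local ring of the center of $v|_{K'}$ on the adapted blow-up of $\AAA^3$ for $x_1,x_2,x_3$. By Lemma \ref{adapted}, it has parameters $t,y$ with $\kappa(\OO')\gen{\bar t}=L$ and $\bar y\notin L$. So $v|_{K'}$ is monomial in $t,y$, we have $\gr K'=L\gen{\bar y}$, and the closure of $\OO'$ in $\widehat K$ is the completion $\widehat\OO'$.

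By Hensel's lemma, $\widehat\OO'$ contains $\kappa$ and $\tau$, and $\tau/t$ is a unit in it. It also contains $\xi/\tau^{w/e}$. Therefore
$$
\Lambda\subset t\,\widehat\OO',\qquad N=\gr K'=L\gen{\bar y}.
$$
If $N^\alg=N$, put $\eta=\zeta$. Otherwise put $\eta=\zeta-\Psi$, where $\Psi$ is given by Proposition \ref{key}. In both cases $x_4-\eta\in\Lambda$ and $v(\eta)>e$. Approximating $(x_4-\eta)/t$ by an element $\psi\in\OO'$, we obtain
$$
z=x_4/t-\psi,\qquad v(z)>0,\qquad\bar z=\bar\eta/\bar t.
$$

For the first step take the weighted blow-up of $\AAA^4$ with the weights
$$
(w_1/e,\ w_2/e,\ w_3/e,\ 1).
$$
Its toric chart on which the first three homogeneous coordinates do not vanish is the product of the chart containing $\OO'$ and the affine line with coordinate $x_4/t$. So the center of $v$ has the regular local ring $\OO_1=\OO'[z]_{(t,y,z)}$.

For the second step take the adapted blow-up of $\OO_1$ for $t,y,z$. The corresponding graded field is $H=N\gen{\bar\eta}$. If $\bar\eta$ is transcendental over $N$, this step gives $E$. Otherwise $H=N^\alg$. This is clear if $N^\alg=N$, and in the other case it follows from $\bar\eta\notin N$ and $[N^\alg:N]\le3$. By Lemma \ref{adapted} 2), the third step gives $E$.

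The last assertion follows from Lemma \ref{tie} 1).
\end{proof}

\begin{theorem}\label{mainmld}
Let $X$ be a smooth fourfold in characteristic zero, let $P\in X$ be a closed point, and let $\fa$ be an $\mathbb R$-ideal with $\mld(P;X,\fa)\le0$. Then $\mld(P;X,\fa)$ is computed by a divisor obtained by at most three weighted blow-ups. The number three cannot be decreased.
\end{theorem}
\begin{proof}
Combine Lemma \ref{tie} 2) and Theorem \ref{main}. By Lemma \ref{tie} 1), the divisor of Example \ref{ex} is the only one computing the minimal log discrepancy $0$ of some pair. So the bound is sharp by Proposition \ref{sharp}.
\end{proof}

\begin{corollary}\label{mainlct}
Let $X$ be a smooth variety of any dimension in characteristic zero, and let $(X,\fa)$ be a log canonical pair. Then every lc center of codimension $n\in\{2,3,4\}$ is the center of an lc place obtained by at most $n-1$ weighted blow-ups.

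In particular, every log canonical threshold on a smooth fourfold is computed either by a prime divisor on the fourfold or by a divisor obtained by at most three weighted blow-ups.
\end{corollary}
\begin{proof}
Apply Lemma \ref{tie} 2) and Theorem \ref{main} to the local ring at the generic point of the center.
\end{proof}

\end{document}
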